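# Uniqueness in dynamic contact problems for thermoelastic rods and beams via a Skorokhod problem with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Tang proved in 1994 that the equations of a thermoelastic rod striking a rigid wall have a weak solution, but its uniqueness has remained open. This paper proves uniqueness for a class of one-dimensional hyperbolic–parabolic systems with variable coefficients and a Signorini boundary condition. The class contains thermoelastic rods, Timoshenko and Bresse beams, and pairs of such bodies. Three properties are established for all data of finite energy: (i) there is exactly one weak solution; (ii) the contact force does no work; (iii) the solution depends continuously on the data in the energy norm. The proof reduces the contact problem to a Skorokhod problem with memory, which is analysed in the $2$-variation norm under a hypothesis on its transfer function alone.

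It is then shown that some regularity of the material at the contact point is indispensable. For an elastic bar, uniqueness holds if the impedance has bounded variation near that point. It fails, without any load and among energy-conserving solutions, for an impedance that is Hölder continuous of every order less than one.

**Contents**

1. Introduction
2. A Skorokhod Problem with Memory
3. Well-Posedness of the Contact Problem
4. Elastic Bars with Rough Coefficients
5. High-Frequency Behaviour of the Admittance

## 1. Introduction

### 1.1. Background and Motivation

Consider a heat-conducting rod that occupies $[0,L]$ and whose end $x=0$ can strike a rigid wall at distance $g_0$. In dimensionless variables, the displacement $u$, temperature $\theta$ and stress $\sigma$ satisfy
$$u_{tt}=\sigma_x,\qquad \theta_t-\theta_{xx}+\Gamma u_{xt}=0,\qquad \sigma=u_x-\Gamma\theta ,$$
together with the Signorini condition
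$$u(0,t)\ge -g_0,\qquad \sigma(0,t)\le 0,\qquad (u(0,t)+g_0)\,\sigma(0,t)=0 .$$
Weak solutions were constructed by Elliott and Tang [7]. Existence and exponential decay were later studied for this rod [11], for two rods [10], and for Timoshenko beams with thermal or mechanical damping [1, 12, 13]. These works obtain solutions as limits of regularised problems and leave uniqueness open.

The difficulty is the following. Let $z$ be the displacement of the contact point and $\lambda$ the contact force. The energy identity for the difference of two solutions contains the term $(\lambda_1-\lambda_2)(z_1-z_2)'$, whereas the contact law controls only the sign of $(\lambda_1-\lambda_2)(z_1-z_2)$.

We treat these models together. Let $u$ take values in $\mathbb R^n$ and $\theta$ in $\mathbb R^m$, where $m=0$ is allowed. Put
$$e(u)=u_x+Ju,\qquad \sigma=Ae(u)-\Gamma\theta ,$$
and consider the system
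$$Mu_{tt}-\sigma_x+J^T\sigma+\text{damping}=f,\qquad N\theta_t-(\kappa\theta_x)_x+\Gamma^Te(u_t)=g .$$
The coefficients are bounded measurable matrix functions of $x$, and $M,A,N,\kappa$ are symmetric and uniformly positive definite. The contact is described by a vector $b\in\mathbb R^n\setminus\{0\}$ and a closed interval $I$ with non-empty interior. The quantity $z(t)=b\cdot u(0,t)$ is kept in $I$ by a force $-\sigma(0,t)=\lambda(t)b$.

The rod corresponds to $n=m=1$ and $J=0$. A Timoshenko beam between two stops corresponds to
$$n=2,\qquad J=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad b=(1,0),\qquad I\text{ bounded},$$
and a Bresse beam to $n=3$. Two bodies in contact are covered by parametrising both from the contact point and taking block-diagonal coefficients.

To specify the other boundary conditions, fix subspaces $E\subseteq\mathbb R^n$ and $E_0,E_1\subseteq\mathbb R^m$, and symmetric matrices $B_0,B_1\ge0$. With $(\cdot,\cdot)$ the inner product of $L^2(0,L)$, set
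$$V=\{u\in H^1:u(L)\in E\},\qquad W=\{\theta\in H^1:\theta(0)\in E_0,\ \theta(L)\in E_1\},$$
$$\mathcal H=V\times L^2\times L^2,\qquad \mathfrak k(\theta,\zeta)=(\kappa\theta_x,\zeta_x)+B_0\theta(0)\cdot\zeta(0)+B_1\theta(L)\cdot\zeta(L).$$
Thus the temperature may satisfy Dirichlet, Neumann or Robin conditions. The damping is given by a form $\mathfrak c(v,\varphi)=\langle Dv,D\varphi\rangle$, where $D$ is a bounded operator from $V$ to some Hilbert space. It may be frictional, pointwise, of Kelvin–Voigt type, or zero.

**Definition 1.1 (Weak Solution).** Let $X_0\in\mathcal H$ and $f,g\in L^2(0,T;L^2)$, and let $\lambda$ be a distribution on $(0,T)$. Suppose that $X=(u,u_t,\theta):[0,T]\to\mathcal H$ is weakly continuous, $X(0)=X_0$ and $\theta\in L^2(0,T;W)$. Then $X$ solves the *linear problem with force $\lambda$* if, for all $\varphi\in V$ and $\zeta\in W$,
$$\frac{d}{dt}\big[(Mu_t,\varphi)+\mathfrak c(u,\varphi)\big]+(\sigma,e(\varphi))=(f,\varphi)+\lambda\,b\cdot\varphi(0),\tag{1.1}$$
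$$\frac{d}{dt}\big(N\theta+\Gamma^Te(u),\zeta\big)+\mathfrak k(\theta,\zeta)=(g,\zeta)\tag{1.2}$$
as distributions on $(0,T)$. It is a *weak solution of the contact problem* if this holds for some $\lambda$ and, in addition,

1. the continuous function $z=b\cdot u(0,\cdot)$ takes values in $I$;
2. $\lambda\ge0$ on the open set $\{z<\sup I\}$, and $\lambda\le0$ on the open set $\{z>\inf I\}$.

A finite-energy solution of the usual variational inequality is a weak solution in this sense. To see this, test the inequality with $u+\chi(t)\varphi$ for small smooth $\chi$ supported in the relevant open set. Conversely, the solutions constructed below have $\lambda\in L^2$, and therefore satisfy the variational inequality.

### 1.2. Main Results and Outline of the Paper

The first result requires regularity only near the contact point.

**Assumption 1.2 (Regularity at the Contact).** There is $\ell\in(0,L)$ such that $M$ and $A$ belong to $W^{2,\infty}(0,\ell)$, and $J,\Gamma,N,\kappa$ are Lipschitz on $[0,\ell]$. Moreover, there is a Lipschitz matrix $Q$ such that $\mathfrak c(v,\varphi)=\int_0^\ell Qv\cdot\varphi\,dx$ whenever $\varphi$ vanishes on $[\ell,L]$.

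Define the energy by
$$\mathcal E=\tfrac12\big[(Mu_t,u_t)+(Ae(u),e(u))+(N\theta,\theta)\big].$$

**Theorem 1.3.** *Suppose Assumption 1.2 holds. Let $T<\infty$, let $f,g\in L^2(0,T;L^2)$, and let $X_0=(u_0,v_0,\theta_0)\in\mathcal H$ satisfy $b\cdot u_0(0)\in I$.*

1. *The contact problem has exactly one weak solution.*
2. *This solution satisfies $X\in C([0,T];\mathcal H)$, $z\in H^1(0,T)$, $\lambda\in L^2(0,T)$ and, for every $t$,*
$$\mathcal E(t)+\int_0^t\big[\|(Du)_t\|^2+\mathfrak k(\theta,\theta)\big]=\mathcal E(0)+\int_0^t\big[(f,u_t)+(g,\theta)\big].\tag{1.3}$$
3. *The map $(X_0,f,g)\mapsto(X,\lambda)$ is continuous into $C([0,T];\mathcal H)\times L^2(0,T)$.*
4. *Let $\Pi:\mathbb R^n\to[0,\infty)$ have a locally Lipschitz gradient. Statements 1 and 2 remain true if the load is $f-\nabla\Pi(u)$ and $\int_0^L\Pi(u)\,dx$ is added to $\mathcal E$.*

No smallness of the coupling and no relation between the wave speeds is required. One consequence is that, for models in this class, a decay estimate proved for limits of regularised problems holds for every weak solution.

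The second result concerns an elastic bar. In the travel-time coordinate $\int\sqrt{M/A}\,dx$, both coefficients of a bar become equal to its impedance $a=\sqrt{MA}$. We therefore consider
$$a\,u_{tt}=(a\,u_x)_x+f\ \text{ on }(0,1),\qquad u(1,t)=0,\qquad b=1,\qquad I=[0,\infty),\tag{1.4}$$
where $a$ is bounded above and below by positive constants.

**Theorem 1.4.** *The contact problem (1.4) has the following properties.*

1. *If $a$ has bounded variation near $0$, then there is at most one weak solution.*
2. *There is a coefficient $a$ that is Hölder continuous on $[0,1]$ of every order less than one, is locally Lipschitz on $(0,1]$ with $|a'(x)|\le C/x$, and has the following property. For $f=0$ and every $T\in(0,\frac12]$, some $X_0\in\mathcal H$ gives rise to two distinct weak solutions on $[0,T]$, both of which conserve energy.*

Section 2 studies a scalar Skorokhod problem with memory. Section 3 reduces the contact problem to it and proves Theorem 1.3. The reduction relies on a high-frequency estimate, Theorem 3.3, whose proof is deferred to Section 5. Theorem 1.4 is proved in Section 4.

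### 1.3. Relation to Prior Work

Uniqueness and energy conservation are known for the wave equation in a half-space, by work of Lebeau and Schatzman [9], and for the homogeneous elastic bar (see, for example, [6]).

The closest general result is due to Stewart [16]. He writes an impact problem in the form $0\le\lambda\perp\psi+k*\lambda\ge0$. He then develops an existence and uniqueness theory for matrix kernels $k$ of locally bounded variation with $k(0+)$ symmetric and positive definite. We use the same reduction to the boundary. Theorem 2.4 below contains the scalar case of that theory for $\psi\in H^1$, and it also admits kernels of infinite variation (Remark 2.5). More importantly, its hypothesis can be checked by energy estimates, without finding the kernel. For particular systems one could try instead to compute the kernel and apply [16], but we know of no such treatment of the thermoelastic problem. Part 1 of Theorem 1.4 is close in spirit to [16] and is included to locate the threshold.

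Stewart [17] also proved non-uniqueness for kernels that vanish at zero like a fractional power, as occurs for Kelvin–Voigt materials. We take from that work the device of splitting a function $\mu$ with $\mu\,(k*\mu)\le0$ into positive and negative parts. Viscosity at the contact point and Euler–Bernoulli beams lie outside Theorem 1.3. The example in Theorem 1.4 is purely elastic and has a different mechanism. Coefficients that oscillate on a sequence of shrinking intervals go back to Colombini, De Giorgi and Spagnolo [5], and Castro and Zuazua [4] used them to disprove observability.

Several other ideas are borrowed. In Lemma 2.1 the constraint is imposed on the increments of the constraining term, with no assumption of bounded variation. This is the formulation of the extended Skorokhod problem of Ramanan [15]; see [3] for intervals. Lipschitz continuity of the Skorokhod map in $p$-variation is due to Falkowski and Słomiński [8], and Lemma 2.1 gives a short proof of the version we need. Inequalities (2.2) and (2.3) are elementary forms of Peetre's comparison of $2$-variation with Besov norms [14]. Finally, the idea that thermal coupling acts on fast waves like frictional damping is familiar from Henry, Perissinitto and Lopes [18].

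### 1.4. Notation

For a continuous function $y$, its $2$-variation on $[0,\delta]$ is
$$[y]_\delta=\sup\Big(\sum_i|y(t_{i+1})-y(t_i)|^2\Big)^{1/2},$$
where the supremum is over finite increasing sequences in $[0,\delta]$. This seminorm is lower semicontinuous under pointwise convergence, and $[y]_\delta\le\delta^{1/2}\|y'\|_{L^2(0,\delta)}$.

The Laplace transform of $y$ is $\hat y(s)$, with $s=\gamma+i\omega$. Unmarked norms are $L^2$ norms, or the norm of the Hilbert space in question. The dot product is bilinear on complex vectors. The constant $C$ may change from line to line.

## 2. A Skorokhod Problem with Memory

In this section the constraining term acts on the constrained path through a convolution operator. Section 2.1 treats differences of solutions in the absence of memory. Section 2.2 shows that, on short intervals, the memory is a small perturbation in $2$-variation.

### 2.1. A Time-Change Property

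**Lemma 2.1 (Time Change).** *Let $\Lambda$ and $r$ be continuous on $[0,\delta]$ with $\Lambda(0)=r(0)=0$, and put $w=\Lambda+r$. Suppose that $\Lambda$ is non-increasing on every interval where $w>0$ and non-decreasing on every interval where $w<0$. Then $\Lambda=-r\circ\tau$ for a non-decreasing function $\tau$ with $0\le\tau(t)\le t$. In particular,*
$$\max_{[0,\delta]}|\Lambda|\le\max_{[0,\delta]}|r|\qquad\text{and}\qquad[\Lambda]_\delta\le[r]_\delta .$$

*Proof.* If $w(t)=0$, put $\tau(t)=t$. Otherwise let $t_0$ be the last zero of $w$ before $t$, and suppose, by symmetry, that $w>0$ on $(t_0,t]$. Then
$$r(t_0)=-\Lambda(t_0)\le-\Lambda(t)<r(t).$$
Let $\tau(t)$ be the first time in $[t_0,t]$ at which $r$ equals $-\Lambda(t)$. During one excursion of $w$ the level $-\Lambda(t)$ is non-decreasing, and hence so is $\tau$. Times that do not lie in a common excursion are correctly ordered because $t_0\le\tau(t)\le t$. ∎

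### 2.2. Existence and Uniqueness of Solutions

A bounded analytic function $G$ on a half-plane $\operatorname{Re}s>\gamma_0$ defines a causal, translation-invariant operator $\mathcal G$ on $L^2_{\rm loc}[0,\infty)$ through $\widehat{\mathcal Gy}=G\hat y$. For $\gamma>\gamma_0$, write
$$\langle y,\tilde y\rangle_\gamma=\int_0^Te^{-2\gamma t}y\tilde y\,dt .$$
By Plancherel's theorem, the norm of $\mathcal G$ for this inner product is at most $\sup_{\operatorname{Re}s=\gamma}|G|$. If $\Lambda\in H^1$ and $\Lambda(0)=0$, then $\mathcal G\Lambda$ has the same two properties and $(\mathcal G\Lambda)'=\mathcal G\Lambda'$.

**Assumption 2.2 (Transfer Function).** There are $d,\alpha,\gamma_0>0$ and $\beta\in(0,1]$ such that, for $\operatorname{Re}s>\gamma_0$,
$$G(s)=d+\int_{(0,\infty)}e^{-st}\,\nu(dt)+R(s),\qquad |R(s)|\le C\big(|s|^{-\beta}+e^{-\alpha\operatorname{Re}s}\big).$$
Here $\nu$ is a signed measure with $\int e^{-\gamma_0t}\,d|\nu|<\infty$, and $R$ is analytic and real on the real axis.

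Given $\psi\in H^1(0,T)$ with $\psi(0)\in I$, the *Skorokhod problem with memory* asks for $\Lambda\in H^1(0,T)$ with $\Lambda(0)=0$ such that
$$z=\psi+\mathcal G\Lambda\in I,\qquad \Lambda'\ge0\ \text{ a.e. on }\{z<\sup I\},\qquad\Lambda'\le0\ \text{ a.e. on }\{z>\inf I\}.\tag{2.1}$$
Any two solutions, even for different inputs, satisfy $(z_1-z_2)(\Lambda_1-\Lambda_2)'\le0$. The next lemma therefore applies to their difference when $\psi_1(0)=\psi_2(0)$.

**Lemma 2.3 (Estimate in $2$-Variation).** *Under Assumption 2.2 there is $\delta_0>0$ with the following property. If $\delta\le\delta_0$, the functions $\Lambda,\psi\in H^1(0,\delta)$ vanish at $0$, and $(\psi+\mathcal G\Lambda)\Lambda'\le0$ a.e., then*
$$[\Lambda]_\delta\le\frac2d\,[\psi]_\delta .$$

*Proof.* Let $\mathcal R$ be the operator with multiplier $R$, and put $S=[\Lambda]_\delta$. Lemma 2.1, applied to $d\Lambda$, and Minkowski's inequality give
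$$dS\le[\psi]_\delta+|\nu|((0,\delta])\,S+[\mathcal R\Lambda]_\delta .$$
It thus suffices to prove that $[\mathcal R\Lambda]_\delta\le C\delta^{\beta/16}S$ for small $\delta$.

**Step 1.** For real numbers, $|p-q|^2\le2\big|p|p|-q|q|\big|$. Since $y|y|$ has total variation $2\int|yy'|$, every $y\in H^1(0,\delta)$ satisfies
$$[y]_\delta^2\le4\|y\|_{L^2(0,\delta)}\|y'\|_{L^2(0,\delta)} .\tag{2.2}$$
Extend $\Lambda$ by $0$ to the left and by $\Lambda(\delta)$ to the right. This does not change its $2$-variation, and $|\Lambda|\le S$. For $h>0$,
$$\|\Lambda-\Lambda(\cdot-h)\|_{L^2(\mathbb R)}^2=\int_0^h\sum_{i\in\mathbb Z}|\Lambda(t+ih)-\Lambda(t+ih-h)|^2\,dt\le hS^2 .\tag{2.3}$$
Define
$$\Lambda_h(t)=\frac1h\int_0^h\Lambda(t-y)\,dy,\qquad F_h=\Lambda_h-\Lambda_{2h}.$$
By (2.3), the following bounds hold in $L^2(0,\infty)$:
$$\|\Lambda_h'\|\le h^{-1/2}S,\qquad\|F_h\|\le3h^{1/2}S,\qquad\|F_h'\|\le2h^{-1/2}S .\tag{2.4}$$
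Moreover $\hat F_h=\hat\Lambda\,(1-e^{-sh})^2/(2sh)$, so that $|\hat F_h|\le h|s||\hat\Lambda|$.

**Step 2.** Let $h\le\delta$, and work on the line $\operatorname{Re}s=\gamma=\alpha^{-1}\log(1/h)$. For small $\delta$ we have
$$\gamma>\max(\gamma_0,1)\qquad\text{and}\qquad e^{\gamma\delta}=h^{-\delta/\alpha}\le h^{-\beta/8}.$$
Where $|s|\le h^{-1/4}$, we have $|R\hat F_h|\le Ch^{3/4}|\hat\Lambda|$. On the rest of the line, $|R\hat F_h|\le Ch^{\beta/4}|\hat F_h|$. Since $\|e^{-\gamma t}\Lambda\|\le S$, Plancherel's theorem and (2.4) give
$$\|\mathcal RF_h\|_{L^2(0,\delta)}\le Ce^{\gamma\delta}h^{1/2+\beta/4}S\le Ch^{1/2+\beta/8}S .$$
Also $\|\mathcal RF_h'\|_{L^2(0,\delta)}\le Ch^{-1/2}S$. Hence $[\mathcal RF_h]_\delta\le Ch^{\beta/16}S$ by (2.2).

**Step 3.** Using the line $\operatorname{Re}s=1/\delta$, we see that $\mathcal R$ has norm at most $C\delta^\beta$ on $L^2(0,\delta)$. Therefore
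$$[\mathcal R\Lambda_\delta]_\delta\le\delta^{1/2}\|\mathcal R\Lambda_\delta'\|_{L^2(0,\delta)}\le C\delta^\beta S .$$
Finally, $\Lambda=\Lambda_\delta+\sum_{j\ge1}F_{2^{-j}\delta}$ in $H^1(0,\delta)$. Summing the bounds completes the proof. ∎

**Theorem 2.4.** *Under Assumption 2.2, problem (2.1) has exactly one solution, and it satisfies $\Lambda'z'=0$ a.e. The map $\psi\mapsto\Lambda$ is continuous in $H^1(0,T)$.*

*Proof.* The difference of two solutions vanishes on $[0,\delta_0]$ by Lemma 2.3. By translation invariance the argument can be repeated, which proves uniqueness.

For existence, fix $\gamma$ so large that $|G-d|\le d/2$ on $\operatorname{Re}s=\gamma$. When $G\equiv d$, problem (2.1) with input $y\in H^1$ is the evolution equation for the subdifferential of the indicator function of $I$. It has a solution $\Sigma y\in H^1$ by [2, Theorem 3.6]. The derivative of $\Sigma y$ vanishes a.e. where $z$ is interior to $I$, and $z'=0$ a.e. where $z\in\partial I$. Hence $d|(\Sigma y)'|\le|y'|$.

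It follows that the map $\Lambda\mapsto\Sigma(\psi+(\mathcal G-d)\Lambda)$ preserves the set
$$\{\Lambda\in H^1:\ \Lambda(0)=0,\ \|\Lambda'\|_\gamma\le2\|\psi'\|_\gamma/d\},$$
which is convex and compact in $C[0,T]$. On this set, uniform convergence implies weak convergence in $H^1$, and hence uniform convergence of $\mathcal G\Lambda$. The map is therefore continuous by Lemma 2.1. Schauder's theorem gives a fixed point, which solves (2.1).

The same two observations about $\Lambda'$ and $z'$ show that $\Lambda'z'=0$ a.e. With $\lambda=\Lambda'$, this yields
$$\tfrac d2\|\lambda\|_\gamma^2\le\langle\lambda,\mathcal G\lambda\rangle_\gamma=-\langle\lambda,\psi'\rangle_\gamma .\tag{2.5}$$
Let $\psi_i\to\psi$ in $H^1$. By (2.5), $(\lambda_i)$ is bounded in $L^2$. Conditions (2.1) are preserved when $\lambda_i$ converges weakly and $z_i$ converges uniformly, so uniqueness implies that $\lambda_i\rightharpoonup\lambda$. The equality in (2.5) then gives $\langle\lambda_i,\mathcal G\lambda_i\rangle_\gamma\to\langle\lambda,\mathcal G\lambda\rangle_\gamma$. Consequently
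$$\tfrac d2\|\lambda_i-\lambda\|_\gamma^2\le\langle\lambda_i-\lambda,\mathcal G(\lambda_i-\lambda)\rangle_\gamma\to0 .\qquad∎$$

**Remark 2.5.** In the notation of [16], $\mathcal G\Lambda=k*\Lambda'$ and $G=s\hat k$. Kernels of bounded variation correspond to $d=k(0+)$, $\nu=dk$ and $R=0$. On the other hand, the kernel
$$k(t)=1+\int_0^ty^{-5/4}\cos(1/y)\,dy$$
has infinite variation on every interval $(0,\delta)$. In terms of the Bessel function $K_{1/4}$, it has
$$G(s)-1=\sum_\pm(\pm i/s)^{-1/8}K_{1/4}\big(2\sqrt{\pm is}\big)=O(|s|^{-1/8}),$$
so it too satisfies Assumption 2.2.

## 3. Well-Posedness of the Contact Problem

Section 3.1 collects the linear theory and shows that every weak solution has a square-integrable contact force. Section 3.2 combines this with Theorem 2.4. Constants in this section are uniform for $T$ in bounded sets.

### 3.1. The Linear Problem

The first lemma does not use Assumption 1.2.

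**Lemma 3.1 (Linear Theory).**

1. *For given $X_0,f,g,\lambda$, the linear problem has at most one solution.*
2. *If $X_0$ lies in a certain dense subspace of $\mathcal H$, $f,g\in C^1([0,T];L^2)$ and $\lambda\in C_c^\infty(0,T)$, then it has a solution in $C^1([0,T];\mathcal H)$.*
3. *If a solution has $X\in C([0,T];\mathcal H)$, $z\in H^1$ and $\lambda\in L^2$, then (1.3) holds with $\int_0^t\lambda z'$ added to the right-hand side.*

*Proof.* Give $\mathcal H$ the equivalent norm with square $2\mathcal E+\|u\|^2$. Write $\mathcal A(u,v,\theta)=(v,\dot v,\dot\theta)$ if $v\in V$, $\theta\in W$, $\dot v,\dot\theta\in L^2$ and
$$(M\dot v,\varphi)=-\mathfrak c(v,\varphi)-(\sigma,e(\varphi)),\qquad(N\dot\theta,\zeta)=-\mathfrak k(\theta,\zeta)-(\Gamma^Te(v),\zeta)$$
for all $\varphi\in V$ and $\zeta\in W$. Then $\langle\mathcal AX,X\rangle\le(u,v)\le C\|X\|^2$. For $\operatorname{Re}s>0$, the form
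$$s(Mv,\varphi)+\mathfrak c(v,\varphi)+\big(s^{-1}Ae(v)-\Gamma\theta,e(\varphi)\big)+s(N\theta,\zeta)+\mathfrak k(\theta,\zeta)+(\Gamma^Te(v),\zeta)\tag{3.1}$$
is coercive on the complexification of $V\times W$, because the coupling terms cancel in its real part. By the Lax–Milgram and Lumer–Phillips theorems, $\mathcal A$ generates a strongly continuous semigroup.

If all data vanish, integration of (1.1)–(1.2) shows that the Lipschitz function $Y(t)=\int_0^tX$ satisfies $Y'=\mathcal AY$. Hence $Y=0$ by Gronwall's inequality, which proves statement 1.

Next, define $u_*\in V$ by
$$(Ae(u_*),e(\varphi))+(u_*,\varphi)=b\cdot\varphi(0)\qquad\text{for all }\varphi\in V.$$
For $\tilde X=X-(\lambda u_*,0,0)$, the linear problem becomes
$$\tilde X'=\mathcal A\tilde X+\big(-\lambda'u_*,\ M^{-1}(f+\lambda u_*),\ N^{-1}g\big).$$
This has a classical solution when $X_0$ lies in the domain of $\mathcal A$, which proves statement 2.

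For statement 3, mollify (1.1)–(1.2) in time, test with the mollified $u_t$ and $\theta$, and add. The resulting identity bounds the mollifications of $(Du)_t$ in $L^2$. Thus $(Du)_t$ is square integrable, and every term passes to the limit. ∎

**Lemma 3.2 (Boundary Traces).** *Under Assumption 1.2, every solution of the linear problem has $z\in H^1(0,T)$ and $\lambda\in L^2(0,T)$. Conversely, for all $X_0\in\mathcal H$ and all square-integrable $f,g,\lambda$, there is a solution in $C([0,T];\mathcal H)$, and*
$$\sup_t\|X\|+\|\theta\|_{L^2(0,T;W)}+\|z\|_{H^1}\le C\big(\|X_0\|+\|f\|+\|g\|+\|\lambda\|\big).\tag{3.2}$$

*Proof.* Mollify a solution in time on $(\varepsilon,T-\varepsilon)$, keeping the same notation, and put $v=u_t$ and $p=Ae(u)$. Testing (1.1) with functions that vanish on $[\ell,L]$ gives $\sigma(0)=-\lambda b$. On $(0,\ell)$ we have
$$v_x=A^{-1}p_t-Jv,\qquad p_x=Mv_t+Qv+J^T\sigma+(\Gamma\theta)_x-f .$$
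Hence
$$\partial_x\big(Mv\cdot v+A^{-1}p\cdot p\big)=2\,\partial_t\big(Mv\cdot A^{-1}p\big)+O\big(|v|^2+|p|^2+|\theta|^2+|\theta_x|^2+|f|^2\big).$$
Multiply by $1-x/\ell$, integrate over $(0,\ell)\times(\varepsilon,T-\varepsilon)$, and let $\varepsilon\to0$. This gives
$$\|z'\|+\|\lambda\|\le C(S+\|f\|),\qquad\text{where }S=\sup_t\|X\|+\|\theta\|_{L^2(0,T;W)},$$
and proves the first assertion.

For the solutions in Lemma 3.1(2), the energy identity yields
$$S^2\le C\big(\|X_0\|^2+(\|f\|+\|g\|)S+\|\lambda\|\|z'\|\big).$$
The last two displays imply (3.2) for these solutions. The general case follows by density. ∎

### 3.2. Reduction to the Skorokhod Problem

For $\operatorname{Re}s>0$, let $(v,\theta)\in V\times W$ be the pair for which the form (3.1) equals $b\cdot\overline{\varphi(0)}$ for all $(\varphi,\zeta)$. The *admittance* of the body is the analytic function
$$G(s)=b\cdot v(0).$$
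Suppose $\lambda\in C_c^\infty(0,\infty)$ and the other data vanish. Then the solution and its time derivative have bounded energy, and the Laplace transform gives $\widehat{z'}=G\hat\lambda$ for $\operatorname{Re}s>0$.

Let $Z(x)$ be the symmetric positive definite solution of $ZA^{-1}Z=M$, namely
$$Z=A^{1/2}\big(A^{-1/2}MA^{-1/2}\big)^{1/2}A^{1/2}.$$
The following result is proved in Section 5.

**Theorem 3.3.** *Under Assumption 1.2 there are $\alpha,\gamma_0>0$ such that*
$$\big|G(s)-b\cdot Z(0)^{-1}b\big|\le C\big(|s|^{-1/8}+e^{-\alpha\operatorname{Re}s}\big)\qquad\text{for }\operatorname{Re}s>\gamma_0 .$$
*In particular, $G$ satisfies Assumption 2.2.*

**Proof of Theorem 1.3.** Let $\psi\in H^1(0,T)$ be the trace $b\cdot u(0,\cdot)$ of the linear solution with data $X_0,f,g$ and zero force. By (3.2) and density, the linear solution with force $\lambda\in L^2$ has trace
$$z=\psi+\mathcal G\Lambda,\qquad\Lambda(t)=\int_0^t\lambda .$$
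Every weak solution of the contact problem has $\lambda\in L^2$ by Lemma 3.2, and it is determined by $\lambda$ by Lemma 3.1(1). Weak solutions therefore correspond bijectively to solutions of (2.1). Statements 1–3 now follow from Theorems 2.4 and 3.3, Lemma 3.1(3) and (3.2).

For statement 4, first compare two solutions that have the same $X_0$ and $g$ but different loads $f_1,f_2$. Work on $[0,\delta]$ with $\delta\le\delta_0$. By Lemma 2.3 and (3.2),
$$\max_{[0,\delta]}|\Lambda_1-\Lambda_2|\le C[\psi_1-\psi_2]_\delta\le C\delta^{1/2}\|f_1-f_2\| .$$
The time primitive of $X_1-X_2$ solves the linear problem with zero initial data, force $\Lambda_1-\Lambda_2$ and load $\int_0^t(f_1-f_2)$. Its velocity is $u_1-u_2$. Hence (3.2) gives
$$\sup_{t\le\delta}\|u_1(t)-u_2(t)\|\le C\delta\,\|f_1-f_2\|_{L^2(0,\delta;L^2)} .$$
For a load $f+F(u)$ with $F$ globally Lipschitz, the contraction principle in $C([0,\delta];L^2)$ now gives a unique solution. The length $\delta$ does not depend on the data, so the solution continues uniquely to $[0,T]$.

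Take for $F$ the composition of $-\nabla\Pi$ with the projection onto a large ball. As long as $u$ takes values in that ball, (1.3) holds with $\int\Pi(u)$ added to $\mathcal E$. This identity bounds $\sup|u|$ independently of the radius, so for a large radius the truncation is never active. This proves existence. Any two weak solutions are bounded and hence solve a common truncated problem, so they coincide. ∎

## 4. Elastic Bars with Rough Coefficients

This section proves Theorem 1.4. Section 4.1 treats coefficients of bounded variation. For the counterexample, we seek a non-zero force $\mu$ whose response $w$ from rest satisfies $\mu w\le0$. In Section 4.2 we construct a coefficient that partly reflects a sparse sequence of frequencies. In Section 4.3 we show that a spring of varying stiffness at $x=0$ amplifies each of these frequencies. Section 4.4 joins infinitely many such stages in finite time.

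### 4.1. Coefficients of Bounded Variation

**Proof of Theorem 1.4(1).** Take $a$ right-continuous near $0$. Let $u$ be the difference of two weak solutions, and put $P=\int_0^tau_x$. Then $P_x=au_t$ and $P_t=au_x$. Both $u$ and $P$ lie in $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$, and so they are continuous. By (1.1), $\Lambda=-P(0,\cdot)$ is a primitive of $\lambda_1-\lambda_2$.

Put $\xi=u+P/a$ and $\eta=u-P/a$. Then
$$d\xi=P\,d(1/a)\ \text{ along }x+t=\text{const},\qquad d\eta=-P\,d(1/a)\ \text{ along }x-t=\text{const}.$$
These identities follow from the chain rule after mollification in time, and their integrated forms pass to the limit.

For small $\delta$, let $S$ be the maximum of $|P|$ on the triangle $\{x,t\ge0,\ x+t\le\delta\}$, and let $\varepsilon$ be the variation of $1/a$ on $(0,\delta]$. Since $\xi$ vanishes at $t=0$, we have $|\xi|\le\varepsilon S$ on the triangle. At the boundary,
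$$u(0,\cdot)=\Lambda/a(0)+\xi(0,\cdot).$$
The contact law allows us to apply Lemma 2.1, which gives $|\Lambda|/a(0)\le\varepsilon S$. Thus $|\eta(0,\cdot)|\le3\varepsilon S$, and so $|\eta|\le4\varepsilon S$ on the triangle.

Since $P=a(\xi-\eta)/2$, we obtain $S\le\frac52\varepsilon S\sup a$. As $\varepsilon\to0$ when $\delta\to0$, it follows that $S=0$ for some $\delta$ depending only on $a$. The two forces then agree on $(0,\delta)$, and so do the solutions, by Lemma 3.1(1). Iteration completes the proof. ∎

### 4.2. Construction of the Coefficient

For $j\ge2$ define
$$\ell_j=2^{-j},\qquad\Delta_j=(\ell_j,2\ell_j],\qquad\omega_j=\pi2^{j^2},\qquad\varepsilon_j=\frac1{\ell_j\omega_j},\qquad\gamma_j=j^6,\qquad\delta_j=j^{-2}.$$
Put $\zeta_0=\frac12+2i$. Since $\operatorname{Re}\zeta_0>0$, we can choose $r_0>0$ and $\phi\in\mathbb R$ with
$$-e^{i\phi}\tanh r_0=\frac{1-\zeta_0}{1+\zeta_0}.$$
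Let $a=1$ on $\{0\}\cup[\frac12,1]$. On $\Delta_j$, define $a$ by $a(2\ell_j)=1$ and
$$q:=\frac{a'}{2a}=\frac{2r_0}{\ell_j}\cos(2\omega_jx+\phi).$$
Each $\Delta_j$ contains a whole number of periods, so $a=1$ at both of its ends. On $\Delta_j$ we have $|a-1|\le C\varepsilon_j$ and $|a'|\le C/\ell_j$. The Hölder seminorm of order $\beta<1$ on $\Delta_j$ is therefore at most $C\ell_j^{-1}\omega_j^{\beta-1}$, which is bounded in $j$. Thus $a$ has the regularity stated in Theorem 1.4.

For a solution $e^{st}u(x)$ of the wave equation, put
$$v=su,\qquad p=au',\qquad \xi=\sqrt a\,v+p/\sqrt a,\qquad\eta=\sqrt a\,v-p/\sqrt a .$$
Then
$$\xi'=s\xi+q\eta,\qquad\eta'=-s\eta+q\xi .\tag{4.1}$$

**Lemma 4.1 (Properties of the Coefficient).**

1. *For $0\le\operatorname{Re}s\le1$, the propagator of (4.1) between any two points of $[0,1]$ is bounded uniformly in $s$.*
2. *The admittance $G$ is bounded on the line $\operatorname{Re}s=1$.*
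3. *As $j\to\infty$, $G(\gamma_j+i\omega_j)\to1/\zeta_0$ and $G(\gamma_j+3i\omega_j)\to1$.*

*Proof.* The vector $y=(e^{-sx}\xi,e^{sx}\eta)$ satisfies
$$y'=By,\qquad B=q\begin{pmatrix}0&e^{-2sx}\\e^{2sx}&0\end{pmatrix}.$$
We use the following averaging fact. Suppose that $B$ and $\tilde B$ have $L^1$ norms at most $C$ on an interval, and that the integral of $B-\tilde B$ over every subinterval has norm at most $\varepsilon$. Then their propagators $U,\tilde U$ differ by $O(\varepsilon)$. This follows by integrating $(\tilde U^{-1}U)'=\tilde U^{-1}(B-\tilde B)U$ by parts.

Let $s=\gamma+i\omega$ with $0\le\gamma\ell_k\le1$. The propagator of $y$ within $\Delta_k$ is bounded, since $\int_{\Delta_k}|q|\le2r_0$. Moreover, the averaging fact with $\tilde B=0$ shows that
$$\text{the propagator of }y\text{ within }\Delta_k\text{ is }\mathrm{Id}+O(\varepsilon_k)\quad\text{if }\big||\omega|-\omega_k\big|\ge\omega_k/2 .\tag{4.2}$$
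For each $\omega$ this condition fails for at most one $k$, and $\sum\varepsilon_k<\infty$. This proves statement 1.

Now take the solution that defines $G$, so that $v(1)=0$, $p(0)=-1$ and $v(0)=G$. Integration of $\operatorname{Re}(v\bar p)'$ gives
$$\operatorname{Re}G=\gamma\int_0^1\big(a|v|^2+|p|^2/a\big)\,dx .$$
For $\gamma=1$, statement 1 bounds the right-hand side below by $|G|^2/C$. This proves statement 2.

The function $|\xi|^2-|\eta|^2$ is increasing and vanishes at $x=1$. Hence $\rho=\xi/\eta$ is well defined, and
$$\rho'=2s\rho+q(1-\rho^2),\qquad\rho(\tfrac12)=-e^{-s},\qquad G=\frac{1+\rho(0)}{1-\rho(0)} .$$
Let $s$ be $\gamma_j+i\omega_j$ or $\gamma_j+3i\omega_j$. For $2\ell_j\le x\le\frac12$,
$$\rho(x)=e^{-s(1-2x)}\rho(\tfrac12)-\int_x^{1/2}e^{-2s(x'-x)}q(x')\big(1-\rho(x')^2\big)\,dx' .$$
An interval $\Delta_k$ with $k<j$ contributes at most $C/(\ell_k\omega_j)$ to the part of the integral that does not involve $\rho$. Thus $S(x)=\max_{[x,1/2]}|\rho|$ satisfies
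$$S\le e^{-\gamma_j}+C\varepsilon_j+2r_0jS^2 .$$
Since $j(e^{-\gamma_j}+\varepsilon_j)\to0$, continuity in $x$ gives $S(2\ell_j)\le2(e^{-\gamma_j}+C\varepsilon_j)$ for large $j$. Hence the ratio $y_1/y_2=e^{-2sx}\rho$ tends to zero at $x=2\ell_j$.

If $s=\gamma_j+3i\omega_j$, then (4.2) applies to every $k\ge j$, and so $\rho(0)\to0$. If $s=\gamma_j+i\omega_j$, then on $\Delta_j$ the averaging fact applies with $\varepsilon=C(\varepsilon_j+\gamma_j\ell_j)$ and
$$\tilde B=\frac{r_0}{\ell_j}\begin{pmatrix}0&e^{i\phi}\\e^{-i\phi}&0\end{pmatrix}.$$
It gives $y_1/y_2\to-e^{i\phi}\tanh r_0$ at $x=\ell_j$. By (4.2) for $k>j$, $\rho(0)$ has the same limit. This proves statement 3. ∎

Lemma 4.1(2) and Plancherel's theorem give $\|z'\|\le K\|\lambda\|$ on $(0,1)$ for smooth forces acting from rest, with some $K\ge1$. This replaces the trace estimate in the proof of Lemma 3.2, and no trace estimate is needed when $\lambda=0$. By superposition, the linear problem is solvable in $C([0,1];\mathcal H)$ for all $X_0\in\mathcal H$ and square-integrable $f,\lambda$, with
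$$\sup_t\|X\|\le C(\|X_0\|+\|f\|+\|\lambda\|).\tag{4.3}$$

Write $\mathcal K\mu$ for the trace of the solution that starts from rest with force $\mu$ and no load. The operator $\mathcal K$ is causal, translation invariant and bounded from $L^2$ to $H^1$, and
$$|\mathcal K\mu(t')-\mathcal K\mu(t)|\le K(t'-t)^{1/2}\|\mu\|_{L^2(0,t')}\qquad\text{for }0\le t\le t'\le1 .\tag{4.4}$$
In particular, for bounded $k$ and $h\in L^2$, Picard iteration gives a unique solution of $\mu+k\,\mathcal K\mu=h$. This solution depends linearly and causally on $h$.

### 4.3. Amplification

**Lemma 4.2 (Parametric Resonance).** *For large $j$ there are a continuous periodic function $k_j$ with $0<k_j\le7\omega_j$, and a function $h$ with $|h|\le C\omega_j^2$, such that the solution of $\mu+k_j\,\mathcal K\mu=h$ satisfies*
$$\max_{[0,\delta_j]}|\mathcal K\mu|\ge e^{j^4/3}.$$

*Proof.* Drop the index $j$ from $\gamma_j$ and $\omega_j$. For $l=1,3$, put
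$$s_l=\gamma+il\omega,\qquad Z_l=\frac{s_l}{\omega\,G(s_l)} .$$
By Lemma 4.1(3), $Z_1\to-2+\frac i2$ and $Z_3\to3i$. Hence $c=\operatorname{Im}Z_1/\operatorname{Im}Z_3$ tends to $\frac16$.

Superposing the time-exponential solutions for $s_1$ and $s_3$ gives a solution on the whole time axis. Its trace is $w=e^{\gamma t}w_0(\omega t)$ and its force is $\mu=\omega e^{\gamma t}\mu_0(\omega t)$, where
$$w_0(y)=\cos y+c\cos3y,\qquad\mu_0(y)=\operatorname{Re}\big(Z_1e^{iy}+cZ_3e^{3iy}\big).$$
By the choice of $c$, both trigonometric polynomials vanish at $\pm\pi/2$, so both are divisible by $\cos y$. Their coefficients converge, and therefore, uniformly in $y$,
$$\frac{w_0(y)}{\cos y}\to\frac{5+2\cos2y}{6},\qquad\frac{\mu_0(y)}{\cos y}\to-(2+\sin2y).$$
For large $j$ we thus have $\mu=-k_jw$, with $k_j$ as stated.

The energy of this solution at time $0$ is $\int_{-\infty}^0\mu w'\le C\omega^2$. The unforced solution with the same state at time $0$ conserves energy, so its trace $\psi$ satisfies $|\psi|\le C\omega$. For $t\ge0$ we have $w=\psi+\mathcal K\mu$, and hence $\mu+k_j\,\mathcal K\mu=h$ with $h=-k_j\psi$. Evaluating at a time $t\in[\delta_j/2,\delta_j]$ with $\omega t\in2\pi\mathbb Z$ gives $\mathcal K\mu(t)\ge e^{j^4/2}-C\omega$, which proves the lemma. ∎

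We say that a force $\mu\in L^2(0,t)$ has *type $j$* if $w=\mathcal K\mu$ satisfies
$$w(t)\ne0\qquad\text{and}\qquad\|\mu\|_{L^2(0,t)}\le10\,\omega_j|w(t)| .$$

**Lemma 4.3 (One Stage).** *Let $j$ be large and $t+\delta_j\le1$. Every force of type $j+1$ on $(0,t)$ extends to a force of type $j$ on some interval $(0,t')$ with $t<t'\le t+\delta_j$, in such a way that*
$$\mu w\le0\ \text{ a.e. on }(t,t')\qquad\text{and}\qquad|w(t')|=10\,\omega_{j+1}|w(t)| .$$

*Proof.* By homogeneity we may assume $w(t)=-1$. Put $\Omega=10\omega_{j+1}$ and $\varepsilon=(4K\Omega)^{-2}$.

Split the function $h$ of Lemma 4.2 on $[0,\delta_j]$ into at most $4/\varepsilon$ pieces, each of one sign and supported in an interval of length $\varepsilon$. By linearity, a multiple $h_0\ge0$ of one piece has $\|h_0\|\le1$ and produces a response $\mathcal K\mu$ whose maximum modulus on $[0,\delta_j]$ is at least
$$\frac{\varepsilon\,e^{j^4/3}}{C\omega_j^2}.$$
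This exceeds $2\Omega$ for large $j$, because $\log\Omega=O(j^2)$. The response vanishes before the interval supporting $h_0$. Translate $h_0$ and $k_j$ so that this interval becomes $[t,t+\varepsilon]$.

For $\iota\in\{0,1\}$, extend the given force to $(t,t+\delta_j)$ by solving
$$\mu=-k_jw+\iota h_0,\qquad w=\mathcal K\mu .$$
The two resulting functions $w$ differ by the translated response. For one value of $\iota$, therefore, $|w|$ reaches $\Omega$ during $(t,t+\delta_j]$. Fix this value, and let $t'$ be the first such time.

As long as $|w|\le2$ after time $t$, the norm of $\mu$ up to the current time is at most $\Omega+14\omega_j+1\le2\Omega$. By (4.4) and continuity, $|w+1|\le\frac12$ on $[t,t+\varepsilon]$. Hence $h_0w\le0$, and so $\mu w\le0$ on $(t,t')$. Finally,
$$\|\mu\|_{L^2(0,t')}\le\Omega+7\omega_j\Omega+1\le10\,\omega_j\Omega ,$$
so the extension has type $j$. ∎

### 4.4. Proof of Theorem 1.4(2)

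**Step 1.** Choose $j_0$ so that Lemma 4.3 holds for $j\ge j_0$ and $\sum_{j\ge j_0}\delta_j\le T/2$. The operator $\mathcal K$ does not vanish on $L^2(0,T/2)$. Indeed, $\mathcal K\mu=0$ forces the energy, and hence $\mu$, to vanish. We can therefore fix a force on some interval $(0,t_*)$, with $t_*\le T/2$, whose response at $t_*$ is non-zero. This force has type $l$ for all large $l$.

Apply Lemma 4.3 successively with $j=l-1,\dots,j_0$. Extend the result by zero to $(0,T)$, and divide it by the value of $|w|$ at the end of the last stage. We obtain forces $\mu_l$, with responses $w_l$, such that
$$\|\mu_l\|\le10\,\omega_{j_0},\qquad\max|w_l|\ge1,\qquad\mu_lw_l\le0\ \text{ on }(t_*,T),\qquad\|\mu_l\|_{L^2(0,t_*)}\to0 .$$
Along a subsequence, $\mu_l\rightharpoonup\mu$ in $L^2$ and $w_l\to w=\mathcal K\mu$ uniformly. Thus
$$w\not\equiv0\qquad\text{and}\qquad\mu w\le0\ \text{ a.e. on }(0,T).\tag{4.5}$$

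**Step 2.** Write $w=w^+-w^-$ and $\mu=\mu^+-\mu^-$. We construct a linear solution on $[0,T]$ with no load, trace $w^-$ and force $\mu^-$.

Extend these two functions to compactly supported $z\in H^1(\mathbb R)$ and $\lambda\in L^2(\mathbb R)$. Using the Fourier transform in time, solve the wave equation in the $x$ direction with $\tilde u(0,\cdot)=z$ and $-a\tilde u_x(0,\cdot)=\lambda$. Lemma 4.1(1) with $\operatorname{Re}s=0$ shows that $\tilde u\in H^1((0,1)\times\mathbb R)$.

Let $\chi(x)$ be smooth, equal to $1$ on $[0,\frac34]$, and equal to $0$ near $1$. Then $\chi\tilde u$ satisfies the wave equation with a square-integrable load $\tilde f$ supported in $x\ge\frac34$. Its time mollifications solve the linear problem, and their states converge in $L^2(\mathbb R;\mathcal H)$. Along a subsequence, the states therefore converge in $\mathcal H$ at some time in $(-\frac12,0)$. By (4.3) they converge uniformly on $[0,T]$. So $\chi\tilde u$ solves the linear problem for some $X_0\in\mathcal H$.

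The speed of propagation is one, so removing the load $\tilde f$ does not change the trace at $x=0$ for $t\le T\le\frac12$. This gives the required solution, which we call $u_2$.

**Step 3.** Let $u_1$ be the sum of $u_2$ and the solution from rest with force $\mu$. It has the same initial state $X_0$, trace $w^+$ and force $\mu^+$. By (4.5), $w^+\mu^+=w^-\mu^-=0$ a.e. Hence $u_1$ and $u_2$ are weak solutions of the contact problem, and they are distinct because $w\not\equiv0$. Both have $z\in H^1$, $\lambda\in L^2$ and $\lambda z'=0$ a.e., so both conserve energy by Lemma 3.1(3). ∎

## 5. High-Frequency Behaviour of the Admittance

This section proves Theorem 3.3. Section 5.1 shows that, near the contact point, $\kappa\theta_x$ is close to $\Gamma^Tv$, so that the thermal coupling can be replaced by a frictional term. Section 5.2 then shows that the wave arriving at the contact point is small.

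Throughout, $s=\gamma+i\omega$ with $\gamma\ge1$, and $(v,\theta)$ is the pair that defines $G(s)$. We put $p=s^{-1}Ae(v)$ and $\sigma=p-\Gamma\theta$. Constants do not depend on $s$, and $O(\cdot)$ refers to the supremum norm on $[0,\ell]$. On $(0,\ell)$,
$$v'=sA^{-1}p-Jv,\qquad\sigma'=sMv+Qv+J^T\sigma,\qquad(\kappa\theta')'=sN\theta+\Gamma^T(v'+Jv),\tag{5.1}$$
and at $x=0$,
$$\sigma(0)=-b,\qquad\theta(0)\in E_0,\qquad(\kappa\theta')(0)-B_0\theta(0)\perp E_0 .\tag{5.2}$$

### 5.1. Elimination of the Temperature

**Lemma 5.1 (Uniform Bounds).** *The functions $v,p,\theta,\sigma$ are $O(1)$, and $\|\theta'\|\le C$.*

*Proof.* Taking $(\varphi,\zeta)=(v,\theta)$ in (3.1) and passing to real parts gives
$$\gamma\big(\|v\|^2+\|p\|^2+\|\theta\|^2\big)+\|\theta'\|^2\le C|v(0)| .\tag{5.3}$$
Let $\Phi=Mv\cdot\bar v+A^{-1}p\cdot\bar p$. By (5.1), the terms of $\Phi'$ that contain $s$ add up to $4\gamma\operatorname{Re}(A^{-1}p\cdot M\bar v)$. Hence
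$$|\Phi'|\le C\big(\gamma|v|^2+\gamma|p|^2+|\theta|^2+|\theta'|^2\big)\qquad\text{on }(0,\ell).$$
By (5.3), $\max_{[0,\ell]}\Phi\le C|v(0)|\le C\Phi(0)^{1/2}$. Thus $\Phi=O(1)$, and (5.3) gives the remaining bounds. ∎

**Lemma 5.2 (Heat Flux).** *Let $h=\kappa\theta'-\Gamma^Tv$. Then*
$$\|h\|_{L^2(0,\ell/2)}+\|\theta\|_{L^2(0,\ell/2)}+|\theta(0)|\le C|s|^{-1/8}.$$

*Proof.* In this proof, norms and inner products are taken over $(0,\ell)$. Put
$$\vartheta=\theta-s^{-1}\kappa^{-1}\Gamma^TM^{-1}\sigma=\theta+O(|s|^{-1}).$$
By (5.1) and Lemma 5.1, $s^{-1}M^{-1}\sigma'=v+O(|s|^{-1})$. Therefore
$$\kappa\vartheta'=h+O(|s|^{-1}),\qquad h'=sN\vartheta+O(1).\tag{5.4}$$
It follows that $\|h\|+\|\vartheta\|_{H^1}\le C$ and $\|h'\|\le C|s|$. In particular, $|h(0)|\le C|s|^{1/2}$.

By (5.2),
$$h(0)\cdot\bar\theta(0)=\big(B_0\theta(0)-\Gamma^Tv(0)\big)\cdot\bar\theta(0).$$
Combining the last two facts, we obtain
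$$|h(0)\cdot\bar\vartheta(0)|\le C\big(|\vartheta(0)|+|s|^{-1/2}\big).$$

Let $\chi=1-x/\ell$. Integrating $(\chi^2h\cdot\bar\vartheta)'$ over $(0,\ell)$ and using (5.4) gives
$$\big|s(N\chi\vartheta,\chi\vartheta)+(\kappa^{-1}\chi h,\chi h)\big|\le|h(0)\cdot\bar\vartheta(0)|+C\|\chi\vartheta\|+C|s|^{-1}.$$
Both inner products are non-negative and $\operatorname{Re}s>0$, so
$$|s|\,\|\chi\vartheta\|^2+\|\chi h\|^2\le C\big(|\vartheta(0)|+\|\chi\vartheta\|+|s|^{-1/2}\big).\tag{5.5}$$
The right-hand side is bounded. Hence $\|\chi\vartheta\|\le C|s|^{-1/2}$, and
$$|\vartheta(0)|^2\le2\|\chi\vartheta\|\,\|(\chi\vartheta)'\|\le C|s|^{-1/2}.$$
Substituting these bounds into (5.5) gives $\|\chi h\|^2\le C|s|^{-1/4}$, and the lemma follows. ∎

### 5.2. Proof of Theorem 3.3

Put $Q_1=Q+\Gamma\kappa^{-1}\Gamma^T$. Since $p=\sigma+\Gamma\theta$ and $\theta'=\kappa^{-1}(h+\Gamma^Tv)$, equation (5.1) gives
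$$p'=sMv+Q_1v+J^Tp+r,\qquad r=\Gamma\kappa^{-1}h+(\Gamma'-J^T\Gamma)\theta .$$
By Lemma 5.2, $\|r\|_{L^2(0,\ell/2)}\le C|s|^{-1/8}$.

To leading order, the incoming wave is $p+Zv$. We add a correction that removes its coupling to the outgoing wave. The matrix $ZA^{-1}$ has positive eigenvalues, so the Lyapunov equation
$$ZA^{-1}Y+YA^{-1}Z=Q_1+Z'-ZJ-J^TZ\tag{5.6}$$
has a unique solution $Y(x)$. It is Lipschitz on $[0,\ell]$ by Assumption 1.2. Define
$$\xi=p+Zv+s^{-1}Yv .$$
Using $M=ZA^{-1}Z$ and Lemma 5.1, we find
$$\xi'=sZA^{-1}(p+Zv)+(J^T+YA^{-1})p+(Q_1+Z'-ZJ)v+r+O(|s|^{-1}).$$
Now substitute $p=\xi-Zv-s^{-1}Yv$. By (5.6), the terms of order one in $v$ cancel. This leaves
$$\xi'=\big(sZA^{-1}+J^T+YA^{-1}\big)\xi+\tilde r,\qquad\|\tilde r\|_{L^2(0,\ell/2)}\le C|s|^{-1/8}.$$

Let $\Psi=Z^{-1}\xi\cdot\bar\xi$. There are $c_0,\gamma_0>0$ such that, for $\gamma>\gamma_0$,
$$\Psi'\ge2\gamma A^{-1}\xi\cdot\bar\xi-C|\xi|^2-C|\tilde r|^2\ge c_0\gamma\Psi-C|\tilde r|^2 .$$
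Multiply by $e^{-c_0\gamma x}$ and integrate over $(0,\ell/2)$. Since $\Psi(\ell/2)\le C$, this gives
$$|\xi(0)|\le C\big(e^{-c_0\ell\gamma/4}+|s|^{-1/8}\big).$$

On the other hand, (5.2) and Lemma 5.2 give
$$\big|\xi(0)+b-Z(0)v(0)\big|\le C|s|^{-1/8}.$$
Since $G(s)=b\cdot v(0)$, the last two displays prove the theorem with $\alpha=c_0\ell/4$. ∎
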